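# Quantum simulation of Sachdev–Ye–Kitaev dynamics with a size-independent number of speckle patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-mode cavity can simulate the complex Sachdev–Ye–Kitaev (SYK) model on $N$ orbitals by cycling through $R$ speckle patterns. Existing analyses take $R$ proportional to $N$. We prove that this is unnecessary for infinite-temperature and quench dynamics. Up to time $T$, correlation functions and operator-size distributions of the Trotterized, dissipative simulator differ from those of the dense model by at most $Ce^{cJT}(1/R+1/N+\eta)$. Here $J$ is the SYK coupling, $\eta J$ is the decoherence rate per fermion, and the constants do not depend on $N$. The simulation needs only $JTR^{3/2}$ pulses. At cooperativity $\mathcal C$ one can reach $\eta\propto\sqrt{R/(N\mathcal C)}$, so the total error falls as $(N\mathcal C)^{-1/3}$ and vanishes at large $N$ in a fixed cavity. We show that the exponent $1/3$ is optimal for this protocol in the fast-cycling limit.

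## Introduction

The SYK model [1] is a standard setting for many-body chaos and holography, but its independent all-to-all couplings are difficult to produce. A cavity mode mediates only the square of a one-body operator. A dense interaction must therefore be assembled from many such squares, either with many modes [2] or sequentially in time.

The sequential scheme is due to Baumgartner et al. [3,4]. They showed that the law of a single coupling approaches a Gaussian with relative entropy $3/(4R^2)$, and they estimated the leading Trotter error. Guided by the phase diagram of low-rank SYK models [5], they work at $R\sim N$, where dissipation enters at the same order in $N$ as the coherent dynamics. Ferrari et al. [6] studied a related circuit with $O(N)$ patterns and found dissipation to be a serious obstacle at realistic parameters. Other routes also have costs that grow with $N$. This is true of the rigorous Trotter bounds for the full SYK unitary [7], and of sparse SYK models, which need order $N$ separately addressed terms [8].

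In this paper we bound the errors from finite rank, finite time step and dissipation together, uniformly in $N$. The bound shows that the number of patterns is fixed by the desired accuracy and duration alone. Fewer patterns also mean fewer scattered photons, so the relevant figure of merit becomes the collective cooperativity $N\mathcal C$. The results concern infinite temperature at any filling, and quenches from states prepared independently of the disorder. They do not concern low-temperature Gibbs states. Proofs are given in the Supplementary Material.

## c-SYK from cycled speckle patterns

### The single-mode cycle

The target Hamiltonian is

$$
H=\sum_{i<j,\;k<l}J_{ijkl}\,c_i^\dagger c_j^\dagger c_lc_k ,\qquad \mathbb E|J_{ijkl}|^2=\frac{2J^2}{N^3},\tag{1}
$$

where the couplings form a Gaussian unitary ensemble (GUE) matrix on pairs of orbitals. For an $N\times N$ matrix $A$ we write $\hat A=\sum_{ij}A_{ij}c_i^\dagger c_j$. The particle number is $\hat N$.

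We adopt the effective description of Refs. [3,4]. The cavity and the excited atomic state are eliminated, the mean of the speckle is compensated, trap energies are neglected, and the atoms remain in the $N$ orbitals. Each pattern is modelled by an independent GUE matrix $A_\alpha$ with $\mathbb E|(A_\alpha)_{ij}|^2=1/N$. We add one ingredient: each pattern is assigned an independent uniform sign $\sigma_\alpha=\pm1$, set by the sign of the cavity–drive detuning. The layers are

$$
h_\alpha=\sigma_\alpha\frac{J}{2\sqrt N}\,\hat A_\alpha^{\,2},\qquad \alpha=1,\dots,R .\tag{2}
$$

With this normalization, the two-body couplings of $R^{-1/2}\sum_\alpha h_\alpha$ have the variance in (1).

In the Heisenberg picture, one cycle advances the simulated time by $\Delta t$ and acts as

$$
\mathcal U=\mathcal U_R\cdots\mathcal U_1,\qquad 
\mathcal U_\alpha=\exp\!\Big[\Delta t\Big(\tfrac{i}{\sqrt R}[h_\alpha,\cdot\,]-\mathcal D_\alpha\Big)\Big],\tag{3}
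$$

$$
\mathcal D_\alpha=\frac1{2R}\Big(\gamma_c\,[\hat A_\alpha,[\hat A_\alpha,\cdot\,]]+\sum_\nu[\hat k_{\alpha\nu},[\hat k_{\alpha\nu},\cdot\,]]\Big).\tag{4}
$$

The first term of (4) is photon loss and the second is spontaneous scattering. The Hermitian matrices $k_{\alpha\nu}$ may be correlated with the patterns in any way, provided $\sum_\nu k_{\alpha\nu}^2\le\gamma_s$. We set

$$
\eta=(\gamma_c+\gamma_s)/J .
$$

The same patterns are used in every cycle. Playing them in reverse order with opposite signs implements the adjoint $\mathcal U^\dagger$, with the same dissipation.

### Operator size and observables

Let $\mathcal A$ be the space of operators on Fock space, with $\langle u,v\rangle=\operatorname{tr}u^\dagger v$. Let $\mathcal A_{\le s}$ be spanned by products of a function of $\hat N$ with at most $s$ creation or annihilation operators. The *size* $S$ equals $s$ on the orthogonal complement of $\mathcal A_{\le s-1}$ in $\mathcal A_{\le s}$. This is a number-conserving version of the size studied in Ref. [9].

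A *probe of range $d$* is a disorder-independent linear map $Q$ on $\mathcal A$, of norm at most one, such that $Q$ and $Q^\dagger$ send each $\mathcal A_{\le s}$ into $\mathcal A_{\le s+d}$. Examples are:

- multiplication by a polynomial of degree $d$ in the fermions, of operator norm at most one;
- conjugation by any one-body unitary $e^{i\hat A}$;
- projection onto any set of sizes.

An *experiment* is a product $V$ of cycles $\mathcal U$, reversed cycles $\mathcal U^\dagger$ and probes, in any order. Its duration $T$ is $\Delta t$ times the total number of cycles of both kinds. The ideal experiment $V_{\rm SYK}$ is obtained by replacing $\mathcal U$ and $\mathcal U^\dagger$ with $e^{\pm i\Delta t[H,\cdot]}$.

## Sparse to dense at fixed rank

### A size-independent error bound

**Theorem 1.** *Let $J\Delta t\le R^{-1/2}$. For every experiment of duration $T$ with at most $r$ probes of range $d$, and all fixed unit vectors $u,v\in\mathcal A_{\le d}$,*

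$$
\big|\mathbb E\langle u,Vv\rangle-\mathbb E\langle u,V_{\rm SYK}v\rangle\big|\le C_{r,d}\,e^{cJT}\varepsilon,\qquad 
\varepsilon=\frac1R+\frac1N+\eta .\tag{5}
$$

*The constant $c$ is absolute, and $C_{r,d}$ depends only on $r$ and $d$.*

Three kinds of observable are covered.

*Correlation functions.* Take $u=v=\rho^{1/2}$, where the density matrix $\rho$ is any function of $\hat N$. Multiplication probes then give few-body correlators in any time order, at infinite temperature and any filling.

*Scrambling.* Take $V=(\mathcal U^\dagger)^n\Pi\,\mathcal U^n$, with $\Pi$ a size projector. The bound is uniform in $\Pi$, so the whole averaged size distribution converges in total variation. Replacing $\Pi$ with a one-body rotation gives an out-of-time-order echo with an extensive perturbation. These are the informative probes at large $N$, since a single-site out-of-time-order correlator changes only by $O(1/N)$ at fixed time.

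*Sample-to-sample fluctuations.* We have $|\langle u,Vv\rangle|^2=\langle v,V^\dagger Q Vv\rangle$ with $Q=|u\rangle\langle u|$, which is again an experiment. The variance over sets of patterns therefore exceeds the SYK variance by at most $C_{r,d}e^{2cJT}\varepsilon$.

At the largest allowed time step, the number of pulses is

$$
RT/\Delta t=JT\,R^{3/2}.\tag{6}
$$

To bring the rank and Trotter errors below a tolerance $\delta$, it suffices to take $R$ of order $e^{cJT}/\delta$, whatever the value of $N$. For comparison, the prescription of Refs. [3,4] uses of order $N(JT)^2/\delta$ pulses, with the Trotter error measured on the full unitary.

### Quenches from arbitrary states

Experiments usually start from a Fermi sea or another Fock state. Suppose that the joint law of the pulse generators is invariant under $U(N)$ rotations of the orbitals. This is automatic for the coherent part and for photon loss, and it also holds for isotropic scattering.

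**Corollary 2.** *Under this assumption and that of Theorem 1, every fixed number-conserving $k$-body observable $O$ satisfies, at $T=n\Delta t$,*

$$
\big\|\mathbb E\,\mathcal U^n(O)-\mathbb E\,e^{iHT}Oe^{-iHT}\big\|_\infty\le C_k\,e^{cJT}\varepsilon\,\|O\|_\infty .\tag{7}
$$

Since (7) is an operator-norm bound, it controls the averaged quench from every disorder-independent initial state. The proof uses the fact that averaged SYK evolution does not mix operators of different size at fixed charge, a symmetry discussed by Paviglianiti et al. [10].

### Why the rank need not be extensive

Theorem 1 cannot be deduced from a small relative entropy between the full coupling distributions. When $RN^2<\binom N2^2$, the simulated couplings lie on a set of measure zero, so that relative entropy is infinite.

The physical reason is visible in the large-$N$ equations. At infinite temperature the retarded polarization of the mediating boson vanishes, which removes the screening that depends on $R/N$. Pelliconi, Lapierre and Ryu [11] observed this in a saddle-point analysis at extensive rank. Our proof does not use a saddle point, and it applies at fixed $R$ and finite $\Delta t$.

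We regard an evolving operator as a function of the disorder and count how many random variables it depends on. In a Gaussian model this count and the operator size grow at most exponentially. We then embed the Gaussian dynamics in the simulator, with each excitation of the Gaussian disorder carried by a different pattern. The embedding fails only when one pattern is used again while it already carries an excitation. The amplitude for this is $O(R^{-1/2})$, and it enters averages at second order. The leading Trotter error also enters at second order, because it is odd under reversal of the pattern order.

The growth estimate is in the spirit of the size bounds of Lucas and of Chen and Lucas [12]. The embedding is of Holstein–Primakoff type, like the excitation map for mean-field bosons [13]. The second-order gain uses the Aubin–Nitsche duality argument of numerical analysis. Universality for spectra of sums of independent random Hamiltonians has been obtained by a different method in Ref. [14].

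## Dissipation and collective cooperativity

We now express $\eta$ through the parameters of Ref. [3]. These are the drive amplitude $\Omega_{\rm d}$, the atom–cavity coupling $\Omega$, the atomic and cavity detunings $\Delta_{\rm da}$ and $\Delta$, and the linewidths $\Gamma$ and $\kappa$. Let $w$ be the speckle contrast, a fixed number independent of $N$ and $R$.

In the dispersive regime, a pattern produces the Hamiltonian $\pm\chi\hat A_\alpha^2$, with

$$
\chi=\frac{w^2\Omega_{\rm d}^2\Omega^2}{4\Delta_{\rm da}^2|\Delta|}.
$$

Photon loss acts with jump operator $\hat A_\alpha$ at rate $\chi\kappa/|\Delta|$. Each atom scatters at rate $\Gamma\Omega_{\rm d}^2/\Delta_{\rm da}^2$, up to a factor of order one that we absorb in $w$.

By (2) and (3), a pulse lasts $J\Delta t/(2\chi\sqrt{NR})$ in the laboratory. Comparing with (4) gives

$$
\eta=\frac12\sqrt{\frac RN}\left(\frac{\kappa}{|\Delta|}+\frac{4\Gamma|\Delta|}{w^2\Omega^2}\right)\ \ge\ \frac2w\sqrt{\frac{R}{N\mathcal C}},\qquad \mathcal C=\frac{\Omega^2}{\kappa\Gamma},\tag{8}
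$$

with equality at $|\Delta|=w\kappa\sqrt{\mathcal C}/2$. For photon loss, the factor $\sqrt{R/N}$ agrees with the saddle-point rates of Ref. [11].

At $R\sim N$ the dissipation does not decrease with $N$, as found in Refs. [3,4]. Theorem 1 allows a much smaller rank. The sum $1/R+\eta$ is minimized at

$$
R_*=(w^2N\mathcal C)^{1/3},\qquad \frac1{R_*}+\eta=\frac{3}{(w^2N\mathcal C)^{1/3}} .\tag{9}
$$

At fixed cooperativity the error thus vanishes as $N^{-1/3}$ at fixed time. It still vanishes for $JT\le(\log N)/(4c)$, a fixed fraction of the scrambling time.

Neither the rank term nor the dissipative term in (5) is an artifact of the proof. Let $G(t)=\mathbb E\langle c_1,c_1(t)\rangle/\langle c_1,c_1\rangle$ be the infinite-temperature Green's function.

**Proposition 3.** *Take $\Delta t\to0$, $\eta\le1$, and non-random scattering matrices with $\sum_\nu k_{\alpha\nu}^2=\gamma_s$. There is an absolute $N_0$ such that, for all $N\ge N_0$, all $R$ and every $\zeta>0$,*

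$$
\sup_{0\le Jt\le1}|G(t)-G_{\rm SYK}(t)|\ \ge\ c_\zeta\Big(\frac1R+\eta\Big)^{1+\zeta}-\frac CN ,\tag{10}
$$

*where $c_\zeta>0$ depends only on $\zeta$.*

In this limit, no choice of $R$ and $\Delta$ improves the exponent in (9).

## Conclusions

Within the effective model (2)–(4), a number of speckle patterns independent of $N$ reproduces the infinite-temperature and quench dynamics of the dense complex SYK model. Choosing $R\sim(N\mathcal C)^{1/3}$ makes the rank, Trotter and dissipative errors vanish together as $N$ grows.

The result has limits. The constants are not optimized, so it establishes scaling and gives no error bar for a particular experiment with tens of atoms. It says nothing about the spectral form factor or entanglement entropies. It also does not reach the holographic regime, since the low-temperature phases depend on $R/N$ [5]. Extending the bound from GUE patterns to the correlated matrices of real speckle remains open.

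## Supplementary Material

We set $J=1$ and $\tau=\Delta t\le R^{-1/2}$. The constants $C,c,p$ are absolute and may change from line to line; other dependences are shown as subscripts. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm on $\mathcal A$ and the operator norm for $N\times N$ matrices.

### One-body estimates

Write $e_{ij}=c_i^\dagger c_j$ and $\partial_{ij}=[e_{ij},\cdot\,]$, so that $\partial_{ij}^\dagger=\partial_{ji}$. Let $t_a$ be an orthonormal basis of Hermitian matrices, and put $T_a=\hat t_a$. Then

$$
\sum_aT_a\otimes T_a=\sum_{ij}e_{ij}\otimes e_{ji},\qquad \sum_aT_a^2=\hat N(N+1-\hat N)\le N^2 .\tag{S1}
$$

Since $\mathcal A_{\le2N}=\mathcal A$, we may always assume $s\le2N$.

**Lemma S1.** *Let $v\in\mathcal A_{\le s}$ with $\|v\|=1$, and let $A$ and $k_\nu$ be Hermitian. Put $|A|_*=\|A\|+|\operatorname{tr}A|/\sqrt N$. Then:*

1. $\sum_a\|[T_a,v]\|^2=\sum_{ij}\|\partial_{ij}v\|^2\le Ns$.
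2. $\|\sum_\nu[\hat k_\nu,[\hat k_\nu,v]]\|\le s^2\|\sum_\nu k_\nu^2\|$ *and* $\|[\hat A,v]\|\le s\|A\|$.
3. $\|\hat Av\|,\ \|v\hat A\|\le6\sqrt{N(s+1)}\,|A|_*$.

*Proof.* By normal ordering, $\mathcal A_{\le s}$ is spanned by images of the $U(N)$ representations $\Lambda^{q}\mathbb C^N\otimes\Lambda^{q'}\overline{\mathbb C^N}$ with $q+q'\le s$. For parts 1 and 2 it therefore suffices to bound eigenvalues on these tensors.

In $\sum_{ij}\partial_{ji}\partial_{ij}$, each index contributes $N$. Two indices of the same type contribute their exchange operator, which equals $-1$. Two indices of opposite type contribute a negative multiple of a projector. This proves part 1.

A one-body generator is a sum of at most $s$ terms $k^{(b)}$, one for each index, and $(\sum_bk^{(b)})^2\le s\sum_b(k^{(b)})^2$. Summing over $\nu$ proves part 2.

For part 3, first let $A$ be traceless, and work in its eigenbasis. Put $B=\hat A$, $\ell=\|A\|$, $x=\|Bv\|$, and let $\lambda_{ij}=\lambda_i-\lambda_j$ be the eigenvalue differences. We have

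$$
[B,e_{ij}]=\lambda_{ij}e_{ij},\qquad 2NB=\sum_{ij}\lambda_{ij}[e_{ij},e_{ji}],\qquad [e_{ij},e_{ji}]v=\partial_{ij}(e_{ji}v)-e_{ji}\partial_{ij}v .
$$

Insert these in $\langle Bv,2NBv\rangle$ and move $\partial_{ij}$ to the left factor:

$$
2Nx^2=\sum_{ij}\lambda_{ij}\Big(\lambda_{ij}\|e_{ji}v\|^2-\lambda_{ij}\langle\partial_{ji}v,e_{ji}v\rangle+\langle\partial_{ji}v,e_{ji}Bv\rangle-\langle e_{ij}Bv,\partial_{ij}v\rangle\Big).
$$

Now use $|\lambda_{ij}|\le2\ell$, (S1), part 1 and $s\le 2N$. Cauchy–Schwarz gives $x^2\le5\ell^2N+2\ell\sqrt{Ns}\,x$, so $x\le3\ell\sqrt{N(s+1)}$.

For general $A$, the traceless part has norm at most $2\|A\|$, and the remainder $(\operatorname{tr}A)\hat N/N$ has operator norm $|\operatorname{tr}A|$. The bound on $v\hat A$ follows by taking adjoints. ∎

### Gaussian models

Write $A=N^{-1/2}\sum_ag_at_a$ with independent standard Gaussians $g_a$. A layer then has the form $h=\sum_\mu x_\mu h_\mu$. Here the $h_\mu$ are fixed Hermitian operators of degree at most four, and the $x_\mu$ are the centred orthonormal functions

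$$
\sigma,\qquad \sigma g_ag_b\ \ (a<b),\qquad \sigma(g_a^2-1)/\sqrt2 .
$$

With independent standard Gaussians $\xi_\mu$, define $H_G=\sum_\mu\xi_\mu h_\mu$. It has the same covariance as $h$. We first compare $H_G$ with $H$.

Split $\hat A^2=B_2+B_1$, where $B_1=\widehat{A^2}$ and

$$
B_2=2\sum_{i<j,\;k<l}(A_{ik}A_{jl}-A_{il}A_{jk})\,c_i^\dagger c_j^\dagger c_lc_k .
$$

Put $F=\mathbb E\hat A^2=\hat N(N+1-\hat N)/N$ and $T_a'=(\hat N-1)T_a$. Wick's rule, with $\mathbb EA_{ij}A_{kl}=\delta_{il}\delta_{jk}/N$, gives the connected second moments

$$
\begin{aligned}
\mathbb E_{\rm c}\,B_2\otimes B_2&=4N\,\mathbb E\,H\otimes H,\\
\mathbb E_{\rm c}\,B_2\otimes B_1&=-2N^{-2}\textstyle\sum_aT_a'\otimes T_a,\\
\mathbb E_{\rm c}\,B_1\otimes B_1&=N^{-2}\hat N\otimes\hat N+N^{-1}\textstyle\sum_aT_a\otimes T_a .
\end{aligned}
$$

Therefore

$$
\mathbb E\,h\otimes h-\mathbb E\,H\otimes H=\frac1{4N}\Big[F\otimes F+\frac{\hat N\otimes\hat N}{N^2}+\frac1N\sum_aT_a\otimes T_a-\frac2{N^2}\sum_a\big(T_a'\otimes T_a+T_a\otimes T_a'\big)\Big].\tag{S2}
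$$

For a unit vector $v\in\mathcal A_{\le s}$, Lemma S1, (S1) and the Leibniz rule give

$$
\|[\hat N,v]\|\le s,\qquad \|[F,v]\|\le4s,\qquad \sum_a\|[T_a',v]\|^2\le6N^3s .
$$

Write $N^{-3}T_a'\otimes T_a=(T_a'/N^2)\otimes(T_a/N)$. The right side of (S2) then takes the form $\sum_b\pm\, y_b\otimes z_b$, with Hermitian $y_b,z_b$ satisfying

$$
\sum_b\|[y_b,v]\|^2+\sum_b\|[z_b,v]\|^2\le Cs^2/N .\tag{S3}
$$

Similarly, $c_i^\dagger c_j^\dagger c_lc_k=e_{ik}e_{jl}-\delta_{jk}e_{il}$ gives $\sum_{ijkl}\|[c_i^\dagger c_j^\dagger c_lc_k,v]\|^2\le10N^3s$. Combining this with (S2), (S3) and $s\le2N$, we obtain

$$
\mathbb E\|[H,v]\|^2\le5s,\qquad \mathbb E\|[H_G,v]\|^2\le Cs .\tag{S4}
$$

Let $H'=\sum_\mu\xi_\mu h_\mu'$ denote $H$, $H_G$, or $\sqrt\theta H_G+\sqrt{1-\theta}H$ with independent summands. All of these obey a bound of the form (S4).

We work in the Hilbert space $\mathcal G$ of $\mathcal A$-valued functions of $\xi$, with squared norm $\mathbb E\|v\|^2$. In the Hermite basis $\xi_\mu=b_\mu+b_\mu^\dagger$, where the $b_\mu$ are oscillator lowering operators. Define

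$$
K=\sum_\mu b_\mu^\dagger b_\mu,\qquad M=1+S+K,
$$

and let $\mathcal G_m$ be the subspace where $M\le m$. The vectors used below are smooth in $\xi$ with polynomially bounded derivatives, so they lie in the domain of every power of $M$.

**Lemma S2.** *The map $L'=i[H',\cdot\,]$ sends $\mathcal G_m$ into $\mathcal G_{m+5}$, with norm at most $Cm$. For every integer $k\ge1$,*

$$
\|M^ke^{tL'}v\|\le e^{c_k|t|}\|M^kv\| .
$$

*Proof.* The map raises $S$ by at most four and $K$ by at most one. For $u,v\in\mathcal G_{m+5}$, (S4) gives

$$
\Big|\sum_\mu\langle u,b_\mu^\dagger[h_\mu',v]\rangle\Big|\le\Big(\sum_\mu\|b_\mu u\|^2\Big)^{1/2}\Big(\sum_\mu\|[h_\mu',v]\|^2\Big)^{1/2}\le Cm\|u\|\|v\| .
$$

The lowering part is bounded in the same way by taking adjoints.

Since $L'$ is anti-Hermitian, it connects only eigenspaces of $M$ with $|m-m'|\le5$. Let $v_m$ be the components of the evolving vector in these eigenspaces. Then

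$$
\Big|\frac{d}{dt}\|M^kv\|^2\Big|\le C\sum_{|m-m'|\le5}|m^{2k}-m'^{2k}|\,m\,\|v_m\|\|v_{m'}\|\le C_k\|M^kv\|^2 .
$$

Grönwall's inequality completes the proof. ∎

A probe commutes with $K$ and changes $S$ by at most $d$, so $\|M^kQv\|\le C_{k,d}\|M^kv\|$. Let $v'$ be any vector obtained from $v$ by running part of an experiment with $H'$, or from $u$ by running part of its adjoint. It follows that

$$
\|M^kv'\|\le C_{k,r,d}\,e^{c_kT}.\tag{S5}
$$

We will also use a summation rule. If a linear map has norm at most $\delta\, m^p$ on each $\mathcal G_m$, then summing over the eigenspaces of $M$ with Cauchy–Schwarz bounds its value on $v$ by

$$
2\delta\,\|M^{p+1}v\| .\tag{S6}
$$

**Lemma S3.** *Let $V_G$ be the experiment run with $H_G$. Then*

$$
|\mathbb E\langle u,V_Gv\rangle-\mathbb E\langle u,V_{\rm SYK}v\rangle|\le C_{r,d}\,e^{cT}/N .
$$

*Proof.* Run the experiment with $\sqrt\theta H_G+\sqrt{1-\theta}H$. By Gaussian integration by parts, the $\theta$-derivative of the averaged amplitude is half the averaged Hessian with respect to the Hamiltonian, contracted with (S2).

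By Duhamel's formula, this is an integral over two insertion times, with total measure at most $T^2$. The integrand has the form

$$
\sum_b\pm\langle[y_b,u'],\,V'[z_b,v']\rangle ,
$$

or the same with $y_b$ and $z_b$ exchanged. Here $V'$ is a contraction and $u',v'$ obey (S5). By Cauchy–Schwarz, (S3) and (S6), the integrand is at most $CN^{-1}\|M^2u'\|\|M^2v'\|$. Integrating over the two times and over $\theta$ gives the claim. ∎

### Embedding the Gaussian model in the simulator

Let $\mathcal H$ be the space of square-integrable $\mathcal A$-valued functions of all the simulator's disorder. Let $\mathcal H_m$ consist of the $\mathcal A_{\le m}$-valued polynomials of degree at most $m$ in the signs and in the Gaussian entries of the patterns.

For a linear map $Y$, we write $Y=O(\delta)$ if its norm on $\mathcal H_m$ (or on $\mathcal G_m$) is at most $C\delta\, m^p$ for all $m\ge1$. Such bounds multiply under composition whenever the map applied first raises $m$ by at most a constant factor. This will be so in every product below.

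Put

$$
X_\alpha=i[h_\alpha,\cdot\,],\qquad L=R^{-1/2}\sum_\alpha X_\alpha,\qquad L_G=i[H_G,\cdot\,].
$$

Each $X_\alpha$ sends $\mathcal H_m$ into $\mathcal H_{m+4}$. Let $E_\alpha$ average over $(\sigma_\alpha,A_\alpha)$, and put $D_\alpha=1-E_\alpha$. Then $E_\alpha X_\alpha E_\alpha=0$. A product of Hermite and sign polynomials of total degree $m$ involves at most $m$ layers, so, as in Ref. [16],

$$
\sum_\alpha\|D_\alpha v\|^2\le m\|v\|^2\qquad(v\in\mathcal H_m).\tag{S7}
$$

**Lemma S4.** *We have $X_\alpha=O(1)$ and $\mathcal D_\alpha=O(\eta/R)$.*

*Proof.* Write $[\hat A^2,v]=\hat A[\hat A,v]+[\hat A,v]\hat A$. For fixed disorder and $v\in\mathcal A_{\le m}$, Lemma S1 gives

$$
\|X_\alpha v\|\le6(m+1)^{3/2}|A_\alpha|_*^2\|v\|,\qquad 
\|\mathcal D_\alpha v\|\le\frac{m^2}{2R}\big(\gamma_c\|A_\alpha\|^2+\gamma_s\big)\|v\| .
$$

It remains to control the factor $|A_\alpha|_*^2$. This norm has bounded mean and is a $2/\sqrt N$-Lipschitz function of $g$. Gaussian concentration therefore gives $(\mathbb E|A_\alpha|_*^q)^{1/q}\le C\sqrt q$.

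Hypercontractivity [15] states that a Gaussian polynomial $v$ of degree $m$ satisfies $(\mathbb E\|v\|^q)^{1/q}\le(q-1)^{m/2}(\mathbb E\|v\|^2)^{1/2}$ for $q\ge2$. It extends to Hilbert-space values by Minkowski's inequality. Apply it at fixed signs with $q=2+2/m$. Hölder's inequality then gives

$$
\mathbb E\big(|A_\alpha|_*^4\|v\|^2\big)\le Cm^2\,\mathbb E\|v\|^2 ,
$$

which proves both bounds. ∎

Let $W_\alpha^{(j)}$ be the coefficient of $\tau^j$ in $e^{\tau X_\alpha/\sqrt R}\cdots e^{\tau X_1/\sqrt R}$, with the empty product equal to $1$.

**Lemma S5.** *We have $W_\alpha^{(j)}=O(1)$ for $j\le3$, uniformly in $\alpha$. In particular, $L=W_R^{(1)}=O(1)$.*

*Proof.* We use induction on $j$, starting from $W_\alpha^{(0)}=1$. For $j\ge1$,

$$
W_\alpha^{(j)}=\sum_{\beta\le\alpha}\sum_{i=1}^j\frac{R^{-i/2}}{i!}\,X_\beta^i\,W_{\beta-1}^{(j-i)} .
$$

Each term with $i\ge2$ is $O(1/R)$, so their sum is $O(1)$.

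For $i=1$, put $W=W_{\beta-1}^{(j-1)}$. It does not depend on layer $\beta$, so $E_\beta X_\beta WE_\beta=0$. For $v\in\mathcal H_m$ and $u\in\mathcal H_{m+4j}$ we get

$$
|\langle u,X_\beta Wv\rangle|=|\langle D_\beta u,X_\beta Wv\rangle+\langle E_\beta u,X_\beta WD_\beta v\rangle|\le Cm^p\big(\|D_\beta u\|\|v\|+\|u\|\|D_\beta v\|\big).
$$

By (S7), the sum over $\beta$ is at most $C\sqrt R\,m^{p+1/2}\|u\|\|v\|$. This cancels the prefactor $R^{-1/2}$. ∎

We now define the embedding $\iota:\mathcal G\to\mathcal H$, where $\mathcal G$ refers to $H_G$. Let $|\mathbf n\rangle$ be the normalized Hermite polynomial with occupations $n_\mu$ and degree $K=\sum_\mu n_\mu$.

For $K\le R$, choose $K$ distinct layers and label them so that the label $\mu$ occurs $n_\mu$ times. Multiply the corresponding functions $x_\mu(\sigma_\alpha,A_\alpha)$. There are $R!/[(R-K)!\prod_\mu n_\mu!]$ such products, and they are orthonormal. Let $\iota|\mathbf n\rangle$ be their normalized sum. For $K>R$, set $\iota|\mathbf n\rangle=0$. On $\mathcal A$, let $\iota$ act as the identity.

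The map $\iota$ is a contraction and sends $\mathcal G_m$ into $\mathcal H_{3m}$. It commutes with probes, and both $\iota$ and $\iota^\dagger$ fix disorder-independent vectors. Every vector in its range is invariant under permutations of the layers.

**Lemma S6.** *The map $Y=L\iota-\iota L_G$ satisfies $Y=O(R^{-1/2})$ and $\iota^\dagger Y=O(1/R)$.*

*Proof.* Decompose $X_\alpha=X_\alpha E_\alpha+E_\alpha X_\alpha+D_\alpha X_\alpha D_\alpha$. Counting the products in the definition of $\iota$ gives

$$
R^{-1/2}\sum_\alpha x_\mu(\sigma_\alpha,A_\alpha)E_\alpha\,\iota=\iota\, b_\mu^\dagger\,\phi(K),\qquad 
R^{-1/2}\sum_\alpha E_\alpha\, x_\mu(\sigma_\alpha,A_\alpha)\,\iota=\iota\,\phi(K)\,b_\mu ,
$$

where $\phi(K)=\sqrt{\max(1-K/R,\,0)}$. We have $|1-\phi(K)|\le K/R$, and the proof of Lemma S2 bounds the raising and lowering parts of $L_G$ separately. Hence

$$
Y=R^{-1/2}\sum_\alpha D_\alpha X_\alpha D_\alpha\,\iota+O(1/R).
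$$

The sum over $\alpha$ is $O(1)$. Indeed, its matrix elements are bounded by $Cm^p\sum_\alpha\|D_\alpha u\|\|D_\alpha v\|$, and (S7) applies.

It remains to show that $\iota^\dagger$ annihilates this sum. Both $X_\alpha$ and $D_\alpha\iota v$ are odd in $\sigma_\alpha$, so $D_\alpha X_\alpha D_\alpha\iota v$ is even in $\sigma_\alpha$ and centred in layer $\alpha$. For a vector in the range of $\iota$, the part even in $\sigma_\alpha$ does not depend on layer $\alpha$. The two are therefore orthogonal. ∎

### Error of one cycle

**Lemma S7.** *The map $\mathcal E=\mathcal U\iota-\iota e^{\tau L_G}$ satisfies*

$$
\mathcal E=O\big(\tau(R^{-1/2}+\eta)\big),\qquad \iota^\dagger\mathcal E=O\big(\tau(1/R+\eta)\big).\tag{S8}
$$

*The same bounds hold for $\mathcal U^\dagger\iota-\iota e^{-\tau L_G}$.*

*Proof.* For $0\le t\le\tau$, define

$$
P_\alpha(t)=\sum_{i+j\le3}\frac{(tX_\alpha/\sqrt R)^i}{i!}\,\tau^jW_{\alpha-1}^{(j)} .
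$$

Then $P_1(0)=1$ and $P_\alpha(\tau)=P_{\alpha+1}(0)$. In $(\partial_t-X_\alpha/\sqrt R)P_\alpha$, only the terms with $i+j=3$ survive. Lemmas S4 and S5 give

$$
\big(\partial_t-X_\alpha/\sqrt R+\mathcal D_\alpha\big)P_\alpha(t)=O\big(\tau^3R^{-1/2}+\eta/R\big).
$$

Each pulse generates a contraction semigroup, because $X_\alpha$ is anti-Hermitian and $\mathcal D_\alpha\ge0$. Apply Duhamel's formula to each pulse and sum over the $R$ pulses. The total error is $O(\tau^4\sqrt R+\tau\eta)$. Since $\tau\le R^{-1/2}$ and $W_R^{(3)}=O(1)$, we obtain

$$
\mathcal U=1+\tau L+\tau^2\big(\tfrac12L^2+Z\big)+O\big(\tau(1/R+\eta)\big),\qquad Z=\frac1{2R}\sum_{\beta>\gamma}[X_\beta,X_\gamma].
$$

Here $Z=W_R^{(2)}-L^2/2=O(1)$.

On the Gaussian side, Lemma S2 and unitarity give $e^{\tau L_G}=1+\tau L_G+\tau^2L_G^2/2+O(\tau^3)$. By Lemma S6,

$$
L^2\iota-\iota L_G^2=LY+YL_G=O(R^{-1/2}).
$$

Collecting terms, and using $\tau\le R^{-1/2}$ again,

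$$
\mathcal E=\tau Y+\tau^2Z\iota+O\big(\tau(1/R+\eta)\big).
$$

This gives the first bound in (S8). Reversing the order of the layers changes the sign of $Z$ and fixes the range of $\iota$ pointwise, so $\iota^\dagger Z\iota=0$. Together with Lemma S6, this gives the second bound.

For $\mathcal U^\dagger$, reverse the order of the layers and replace $X_\alpha$ by $-X_\alpha$ throughout. ∎

### Proof of Theorem 1

We may assume $\eta\le1$, since both amplitudes in (5) have modulus at most one. Write $V=V_\ell\cdots V_1$ and $V_G=G_\ell\cdots G_1$, with one factor for each cycle or probe. Define

$$
v_j=G_j\cdots G_1v,\qquad u_j=G_{j+1}^\dagger\cdots G_\ell^\dagger u,\qquad \tilde u_j=V_{j+1}^\dagger\cdots V_\ell^\dagger u .
$$

Put $\mathcal E_j=V_j\iota-\iota G_j$, which vanishes for probes. Since $\iota v=v$ and $\iota^\dagger u=u$, telescoping gives

$$
\mathbb E\langle u,Vv\rangle-\mathbb E\langle u,V_Gv\rangle=\sum_j\langle u_j,\iota^\dagger\mathcal E_jv_{j-1}\rangle+\sum_j\langle\tilde u_j-\iota u_j,\mathcal E_jv_{j-1}\rangle .\tag{S9}
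$$

Each sum has at most $T/\tau$ nonzero terms. By (S5), (S6) and the second bound in (S8), the first sum is at most $C_{r,d}Te^{cT}(1/R+\eta)$.

For the second sum, we telescope the adjoint experiment. All the $V_j$ are contractions, so

$$
\|\tilde u_j-\iota u_j\|\le\sum_{i>j}\|(V_i^\dagger\iota-\iota G_i^\dagger)u_i\|\le C_{r,d}\,Te^{cT}(R^{-1/2}+\eta).
$$

With the first bound in (S8), the second sum in (S9) is at most $C_{r,d}T^2e^{cT}(R^{-1/2}+\eta)^2$. For $\eta\le1$ we have $(R^{-1/2}+\eta)^2\le2(1/R+\eta)$.

Only a fixed power of $M$ was used, so $c$ is absolute. Absorbing the powers of $T$ into the exponential and adding Lemma S3 proves (5). ∎

### Proof of Corollary 2

For $N<4k$ the claim is trivial, because both evolutions contract the operator norm and $\varepsilon\ge1/N$. Assume $N\ge4k$ and fix a particle-number sector $n_0$.

The operators on this sector decompose into pairwise inequivalent irreducible $U(N)$ representations $\mathcal V_j$, with $0\le j\le\min(n_0,N-n_0)$. Here $\mathcal V_j$ consists of the traceless $j$-body operators. The restriction of $O$ is $\sum_{j\le k}O_j$, with $O_j\in\mathcal V_j\subset\mathcal A_{\le2k}$.

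Both averaged evolutions preserve the sector and commute with $U(N)$. By Schur's lemma, each acts as a scalar on $\mathcal V_j$. Theorem 1 with $u=v=O_j/\|O_j\|$ shows that the two scalars differ by at most $C_ke^{cT}\varepsilon$.

It remains to show that $\|O_j\|_\infty\le C_k\|O\|_\infty$. The map

$$
\Phi=\exp\Big(-\frac1N\sum_a[T_a,[T_a,\cdot\,]]\Big)
$$

is unital and completely positive, so it contracts the operator norm. Its eigenvalue on $\mathcal V_j$ is $e^{-2j(N+1-j)/N}$. For $j\le k\le N/4$, these eigenvalues are separated by a constant depending only on $k$. By Lagrange interpolation, $O_j$ is obtained from the restriction of $O$ by applying a polynomial in $\Phi$ of degree at most $k$, with coefficients bounded by $C_k$.

Summing over $j$ and taking the maximum over sectors proves (7). ∎

### Proof of Proposition 3

As $\tau\to0$, the simulator has generator $L-\sum_\alpha\mathcal D_\alpha$. Under the stated assumptions this generator is $O(1)$ and sends $\mathcal H_m$ into $\mathcal H_{m+4}$. Let $G_G$ be the Green's function of $H_G$, and put $f=G-G_G$. The evolutions are contractions, so the $k$th derivatives of $G$, $G_G$ and $G_{\rm SYK}$ are bounded by $C_k$ for $t\ge0$.

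Let $\|f\|_\infty$ be the supremum on $[0,1]$. Taylor's formula at $k$ equally spaced points of $[0,\ell]$ gives $|f^{(j)}(0)|\le C_k(\ell^{-j}\|f\|_\infty+\ell^{k-j})$ for $j<k$ and $\ell\le1$. Choosing $\ell=(\|f\|_\infty/2)^{1/k}$,

$$
|f^{(j)}(0)|\le C_k\|f\|_\infty^{1-j/k}.\tag{S10}
$$

Let $v=c_1/\|c_1\|$. We have $\|[\hat A,v]\|^2=(A^2)_{11}$ and $\mathbb E(A^2)_{11}=1$, so

$$
f'(0)=-\eta/2 .
$$

In $\mathbb EL^4$, the terms that pair two different layers reproduce the Gaussian fourth moment with weight $1-1/R$. The terms with four equal layers have weight $1/R$. Hence

$$
f^{(4)}(0)=\frac{m_1-m_G}{R}+O(\eta),
$$

where $m_1=\mathbb E\|[h,[h,v]]\|^2$ and $m_G=\mathbb E\|[H_G,[H_G,v]]\|^2$.

*The Gaussian moment.* By Lemma S3 and the inequality (S10) applied to $G_G-G_{\rm SYK}$, the number $m_G$ has the same large-$N$ limit as $G_{\rm SYK}^{(4)}(0)$. The large-$N$ Taylor coefficients of $G_{\rm SYK}$ are given by the melonic equation [1,9], which in our normalization reads

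$$
\dot G(t)=-\frac14\int_0^tG(t')^3\,G(t-t')\,dt',\qquad G(0)=1 .
$$

Its solution is $G=1-t^2/8+t^4/96+\dots$, so $m_G\to1/4$.

*The single-layer moment.* By unitary invariance, we may average over the eigenmodes $c_i$ of $A$, with eigenvalues $\lambda_i$. For these modes $[\hat A^2,c_i]=-(2\lambda_i\hat A+\lambda_i^2)c_i$. Therefore

$$
m_1=\frac1N\sum_i\mathbb E\Big(\frac{\lambda_iB_i}{\sqrt N}+\frac{\lambda_i^2}{2\sqrt N}\Big)^4,\qquad B_i=\sum_{j\ne i}\lambda_jn_j ,
$$

with independent uniform $n_j\in\{0,1\}$. The semicircle law gives $N^{-1}\sum_j\lambda_j^2\to1$ and $N^{-1}\sum_j\lambda_j^4\to2$. All moments of $\|A\|$ and $\operatorname{tr}A$ are bounded uniformly in $N$. The fourth moment of $B_i/\sqrt N$ thus tends to $3/16$, and $m_1\to3/8$.

It follows that $m_1-m_G\ge1/10$ for $N\ge N_0$. Combining the two derivatives with (S10),

$$
\frac1R+\eta\le C\big(|f'(0)|+|f^{(4)}(0)|\big)\le C_k\|f\|_\infty^{1-4/k}.
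$$

Choose $k$ with $(1-4/k)^{-1}\le1+\zeta$. Lemma S3 gives $|G_G-G_{\rm SYK}|\le C/N$ on $[0,1]$, and (10) follows. ∎
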